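\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[1]{\par\bigskip\noindent\refstepcounter{para}\textbf{\thepara.\ #1}\ }
\newcommand{\proof}{\par\smallskip\noindent\textbf{Proof. }}
\newcommand{\qed}{{\hfill$\blacksquare$}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\wt}{\varpi}
\newcommand{\Ld}{\LL_\RR^\vee}

\begin{document}

\title{Alternating Cycles, Dimers and Secondary Polygons.}
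\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Stienstra's theorem that the secondary polygon of a rank $2$ lattice $\LL\subset\ZZ^N$ is the Newton polygon of the Kasteleyn determinant of each dimer model constructed from $\LL$. One strict inequality, obtained by counting two labels along an alternating cycle, locates the polygon and at the same time excludes cancellation at its vertices, for arbitrary non-zero complex weights. No zigzag paths are needed. The required properties of the dimer models are derived directly from their construction.
\end{abstract}

\section{Introduction}

Lattice polygons link the dimer models of quiver gauge theory with the hypergeometric systems of Gelfand, Kapranov and Zelevinsky. A rank $2$ subgroup $\LL\subset\ZZ^N$ has on the hypergeometric side a \emph{secondary polygon} $\Sigma(\LL)$; cf.\ \cite{GKZ}. Building on De Bruijn's grid method \cite{B} and an algorithm of Hanany and Vegh \cite{HV}, Stienstra \cite{S1} constructed from the same $\LL$ bipartite graphs, each with a weighted \emph{bi-adjacency matrix}, or \emph{Kasteleyn matrix}, $\KK^\wt$. His main theorem, \cite{S1} Theorem 9.3, says that for non-zero weights
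\begin{equation}\label{eq:main}
\mathsf{Newton}(\det\KK^\wt)\,=\,\Sigma(\LL)\,,
\end{equation}
and that the vertices come from explicit perfect matchings $P_C$, one for each maximal cone $C$ of the secondary fan. This led him to a formula for the principal $\cA$-determinant, which he proved in \cite{S2}.

The determinant is a sum over perfect matchings. A proof of (\ref{eq:main}) must therefore find the convex hull of the exponents of all matchings, and it must show that the terms at the vertices do not cancel. The first task is done in \cite{S1} by bounding the number of edges which a matching can have on a zigzag path. The second is not discussed there. It was settled by Gulotta \cite{G} \S\S 3.2--3.4, who treated the larger class of properly ordered dimers and proved that there is only one matching at each vertex. For other treatments see \cite{Br} Chapter 4, \cite{IU}, \cite{GK} Theorem 3.12 and the survey \cite{Bo}.

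Gulotta's proof is the simplest complete one we know, and the closest to ours. He first obtains the polygon as an intersection of half-planes, one for each zigzag path. He then supposes that two matchings lie at the same vertex and chooses, among the zigzag paths on which they differ, one whose direction is nearest to a given ray. Using that zigzag paths do not cross themselves, he shows that the matchings differ along this entire path, and next that its direction is nearest among all zigzag paths. He repeats this on the other side of the ray, shows that the two paths cross, and finds a contradiction at the crossing.

We keep Stienstra's matchings $P_C$ and Gulotta's idea of choosing nearest directions. Our observation is that, if this choice is made \emph{on one alternating cycle}, the two directions form a basis in which one reads off the strict inequality
\begin{equation}\label{eq:strict}
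\langle\,\widehat{P_C}-\widehat{P}\,,\,\vv\,\rangle\,>\,0
\qquad\textrm{for all perfect matchings } P\neq P_C\,.
\end{equation}
Here $\widehat P$ is the exponent of $P$ and $\vv$ lies in the interior of $C$. This does both tasks at once. The half-plane bounds and the separate uniqueness proof disappear, and with them the zigzag paths and their crossing properties.

Section \ref{sec:fan} fixes the notation. Section \ref{sec:graph} recalls the construction of the graphs and proves three basic properties of them. These properties are known, and proofs are included so that no result of \cite{S1} has to be assumed. The new argument is Proposition \ref{prop:cycle}, and the theorem follows from it in Section \ref{sec:det}. Section \ref{sec:proper} adds the few lines which extend (\ref{eq:strict}) to properly ordered dimers.

\section{The lattice $\LL$, its fan and its polygon.}\label{sec:fan}

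\para{Notation.}\label{notation}
We fix a rank $2$ subgroup $\LL\subset\ZZ^N$ on which the sum of the coordinates vanishes, while no single coordinate vanishes identically. The group $\ZZ^N/\LL$ may have torsion. Let $\LL_\RR\subset\RR^N$ be the real span of $\LL$, let $\Ld$ be the dual plane and let $\vb_i\in\Ld$ be the $i$-th coordinate function:
$$
\langle\ell,\vb_i\rangle=\ell_i\qquad\textrm{for}\quad \ell=(\ell_1,\ldots,\ell_N)\in\LL_\RR\,.
$$
The $\vb_i$ are non-zero, span $\Ld$ and add up to zero. Determinants $\det(\vb_i,\vb_j)$ are taken in the basis dual to a $\ZZ$-basis of $\LL$. We write $\ve_1,\ldots,\ve_N$ for the standard basis of $\RR^N$ and $\pi:\RR^N\to\Ld$ for the linear map $\ve_i\mapsto\vb_i$. Thus $\langle\ell,\pi(\vz)\rangle=\sum_i\ell_iz_i$.

\para{Definition.}\label{def:secondary}(\cite{S1} 3.2, 3.3.)
The half-lines $\RR_{\geq0}\vb_i$ cut $\Ld$ into closed convex cones $C$, the \emph{maximal cones of the secondary fan}. Put
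\begin{eqnarray*}
L_C&=&\{\,\{i,j\}\;|\;C\subset\RR_{\geq0}\vb_i+\RR_{\geq0}\vb_j\,\}\,,\\
\psi_C&=&\sum_{\{i,j\}\in L_C}|\det(\vb_i,\vb_j)|\,(\ve_i+\ve_j)\,.
\end{eqnarray*}
The \emph{secondary polygon} $\Sigma(\LL)$ is the convex hull of the points $\psi_C$.

\section{From $\LL$ to a labeled bipartite graph.}\label{sec:graph}

The construction is that of \cite{S1} \S 6. By a \emph{square of type} $\{i,j\}$ we mean a set $\vz+[0,1]\ve_i+[0,1]\ve_j$ with $\vz\in\ZZ^N$ and $i\neq j$.

\para{First step.}\label{step1}
Choose $\lambda\in\RR^N$ such that no point of the plane $\lambda+\LL_\RR$ has more than two integer coordinates. The equations $t_i=k$, with $k\in\ZZ$, define the \emph{grid lines} in this plane. No two of them coincide, since a third one would then meet both. So for every point $\vt$ of the plane the vectors $\vb_i$ with $t_i\in\ZZ$ are linearly independent. Put
$$
\square_\vt=I(t_1)\times\cdots\times I(t_N)\,,\qquad
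I(s)=\left\{\begin{array}{ll}\{\lfloor s\rfloor\}&\textrm{if } s\notin\ZZ\,,\\
{[s-1,s]}&\textrm{if } s\in\ZZ\,.\end{array}\right.
$$
If two grid lines cross at $\vt$, then $\square_\vt$ is a square. The union of these squares is the \emph{initial surface}. It is invariant under translation by $\LL$. It contains $\square_\vt$ for every $\vt\in\lambda+\LL_\RR$, because $\square_\vt\subset\square_{\vt'}$ when $\vt'$ is a corner of the segment or polygon of the grid in whose interior $\vt$ lies.

\para{Second step.}\label{step2}
Suppose that the squares of a surface $\cS$ at a vertex $\vz$ are exactly the three faces at $\vz$ of a cube
$$
K=\vz+[0,1]\va_1+[0,1]\va_2+[0,1]\va_3\,,\qquad \va_k\in\{\pm\ve_1,\ldots,\pm\ve_N\}\,.
$$
An \emph{elementary transformation} replaces them by the other three faces of $K$, and does the same in all $\LL$-translates of $K$. From now on $\cS$ is any surface obtained from an initial one by finitely many such transformations.

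\medskip
The next proposition is \cite{S1} 6.4--6.7. For initial surfaces part (i) goes back to De Bruijn \cite{B}; we verify it by standard convex duality.

\para{Proposition.}\label{prop:tiling}
\textit{\textup{(i)} The map $\pi:\cS\to\Ld$ is bijective.\\
\textup{(ii)} Modulo $\LL$ the surface $\cS$ has $|\det(\vb_i,\vb_j)|$ squares of type $\{i,j\}$.\\
\textup{(iii)} The images of the squares at a vertex $\vz$ cover a neighborhood of $\pi(\vz)$.}

\proof
The group $\pi(\LL)$ is a lattice, as $\pi$ is injective on $\LL_\RR$. So (ii) implies that the images of the squares form a locally finite family, and (iii) follows from (i) and (ii).

Let $\cS$ be an initial surface. If $\vz\in\square_\vt$ and $\vz'\in\square_{\vt'}$ have the same image, then $\sum_i(t_i-t'_i)(z_i-z'_i)=0$. No term is negative, because $I$ is monotone. Hence $z_i\neq z'_i$ forces $t_i=t'_i$ and therefore $t_i\in\ZZ$. The corresponding $\vb_i$ are independent, so $\vz=\vz'$.

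For surjectivity take $\vy\in\Ld$. The function $g(s)=\int_0^s\lfloor r\rfloor\,dr$ grows quadratically, so $\sum_ig(t_i)-\langle\vt-\lambda,\vy\rangle$ attains its minimum on $\lambda+\LL_\RR$ at some point $\vt$. The one-sided derivatives of $g$ at $s$ are the end points of $I(s)$. Differentiation at $\vt$ in any direction $\xi\in\LL_\RR$ therefore gives $\max_{\vz\in\square_\vt}\langle\xi,\pi(\vz)-\vy\rangle\geq0$. Thus no line strictly separates $\vy$ from the compact convex set $\pi(\square_\vt)$, and $\vy$ lies in it.

The squares of type $\{i,j\}$ correspond bijectively to the points $\vt$ with $t_i,t_j\in\ZZ$. There are none if $\vb_i,\vb_j$ are dependent. Otherwise these points form a coset of the lattice $\{\xi\in\LL_\RR\,|\,\xi_i,\xi_j\in\ZZ\}$, in which $\LL$ has index $|\det(\vb_i,\vb_j)|$.

It remains to see that an elementary transformation preserves (i) and (ii). By (iii) the vectors $\pi(\va_k)$ satisfy a linear relation with positive coefficients. So a fiber of $\pi$ in $K$ is a segment which meets the old faces just in its first point and the new faces just in its last point. Over the boundary of the hexagon $\pi(K)$ these two points coincide. Each vertex $\neq\vz$ of the old faces has a side leaving it in some direction $-\va_k$, and hence is not an $\LL$-translate of $\vz$. Different translates of the old triple thus share no square. So the transformation retiles hexagons with disjoint interiors, by tiles of the same three types as before.
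\qed

\para{Remark.}
In \cite{S1} the surface $\cS$ is also described as the union of all squares whose four corners are vertices of $\cS$. The two descriptions agree. Indeed, suppose $\vz,\vz+\ve_i\in\cS$ and lift the path $\pi(\vz)+s\vb_i$, $0\leq s\leq1$, to $\cS$. In a square whose type contains $i$ the lift has velocity $\ve_i$. In any other square its $i$-th coordinate is constant. As this coordinate must increase by $1$, the lift is the segment from $\vz$ to $\vz+\ve_i$. Applying this in two directions fills in a square from its corners.

\para{Definition.}\label{def:graph}(\cite{S1} 6.9--6.13.)
The surface $\cS$ is \emph{perfect} if the sum of the coordinates takes only three values on its vertices. The vertices with the lowest value are called \emph{white} and those with the highest value \emph{black}. A square $\vz+[0,1]\ve_i+[0,1]\ve_j$ of $\cS$ then has one white corner, $\vz$, and one black corner, $\vz+\ve_i+\ve_j$.

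A perfect surface defines a finite bipartite graph $\Gamma$, possibly with multiple edges. Its nodes are the white and black vertices modulo $\LL$. Its edges are the squares modulo $\LL$, each joining its white corner to its black corner. For an edge $e$ of type $\{i,j\}$ we call $i$ and $j$ the \emph{labels} of $e$ and put
$$
\widehat e=\ve_i+\ve_j\,,\qquad \sigma(e)=\RR_{\geq0}\vb_i+\RR_{\geq0}\vb_j\,.
$$
For a set of edges $P$ we put $\widehat P=\sum_{e\in P}\widehat e$.

\para{Corollary.}\label{cor:ABC}
\textit{The graph $\Gamma$ has the following properties.}
\begin{itemize}
\item[(A)] \textit{The cones $\sigma(e)$ of the edges at a node cover $\Ld$ and have disjoint interiors. If $e,f$ are edges at this node, $p$ is a label of $f$ and $\vb_p\in\sigma(e)$, then $p$ is a label of $e$.}
\item[(B)] \textit{If $e_1,f_1,\ldots,e_n,f_n$ are the consecutive edges of a cycle, then $\sum_k(\widehat{e_k}-\widehat{f_k})$ lies in $\LL$.}
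\item[(C)] \textit{There are $|\det(\vb_i,\vb_j)|$ edges with labels $i,j$.}
\end{itemize}

\proof
Represent a node by a vertex $\vz$, and let $U$ be the union of the quadrants $\RR_{\geq0}\ve_i+\RR_{\geq0}\ve_j$ belonging to its edges. Near $\vz$ the surface coincides with $\vz+U$ if $\vz$ is white and with $\vz-U$ if $\vz$ is black. By \ref{prop:tiling}(i) and (iii), $\pi$ maps $U$ bijectively onto $\Ld$. This gives (A). Modulo $\LL$ the vector $\widehat e$ is the black end of $e$ minus its white end, so the sum in (B) telescopes. Finally (C) is \ref{prop:tiling}(ii).
\qed

\section{Alternating cycles and the secondary fan.}\label{sec:cycles}

\para{}\label{PC}
Fix a maximal cone $C$ and a vector $\vv$ in its interior. As in \cite{S1} 7.2 let $P_C$ be the set of edges whose pair of labels belongs to $L_C$. Since $\vv$ lies on none of the half-lines $\RR_{\geq0}\vb_i$, we have
$$
P_C=\{\,e\;|\;\vv\in\sigma(e)\,\}\,.
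$$
By (A) every node lies on exactly one edge of $P_C$; that is, $P_C$ is a \emph{perfect matching}. By (C) we have $\widehat{P_C}=\psi_C$.

An \emph{alternating cycle} is a simple cycle in $\Gamma$, possibly of length $2$, whose edges are alternately in $P_C$ and not in $P_C$.

\para{Proposition.}\label{prop:cycle}
\textit{For an alternating cycle $\gamma$ the vector
$$
\ell\,=\,\sum_{e\in\gamma\cap P_C}\widehat e\;-\sum_{f\in\gamma\setminus P_C}\widehat f\,,
$$
which lies in $\LL$ by \textup{(B)}, satisfies $\langle\ell,\vv\rangle>0$.}

\proof
At each node $x$ of $\gamma$ the cycle has one edge $e_x\in P_C$ and one edge $f_x\notin P_C$, and $2\ell=\sum_x(\widehat{e_x}-\widehat{f_x})$. Among the labels on $\gamma$ choose $p$ and $q$ such that $\vb_p$ is met first when one turns clockwise from $\vv$, and $\vb_q$ when one turns counterclockwise; ties are broken arbitrarily. Every cone $\sigma(e_x)$ contains the angle from $\vb_p$ through $\vv$ to $\vb_q$. In particular this angle is less than $180^\circ$, and
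$$
\vv=\alpha\vb_p+\beta\vb_q\qquad\textrm{with}\quad\alpha,\beta>0\,.
$$
By (A), if $p$ is a label of $f_x$, it is also a label of $e_x$. Therefore
\begin{equation}\label{eq:count}
2\ell_p\,=\,\sharp\{\,x\;|\;\textrm{exactly one of $e_x,f_x$ has label $p$}\,\}\,.
\end{equation}
So $\ell_p\geq0$. Since $p$ occurs on $\gamma$, we have $\ell_p=0$ only if all edges of $\gamma$ have label $p$. The same holds for $q$. But $f_x$ does not have both labels, because $\vv\notin\sigma(f_x)$. Hence $\langle\ell,\vv\rangle=\alpha\ell_p+\beta\ell_q>0$.
\qed

\section{The Newton polygon of the determinant.}\label{sec:det}

\para{Definition.}(\cite{S1} 8.2, 9.2.)
Let $\wt$ be a complex valued function on the edges of $\Gamma$, and write $\vu^\vz=u_1^{z_1}\cdots u_N^{z_N}$. The \emph{bi-adjacency matrix} $\KK^\wt$ has a row for each black node and a column for each white node. Its entry at a pair of nodes is the sum of $\wt(e)\vu^{\widehat e}$ over the edges $e$ which join them. It is a square matrix by \ref{PC}. The \emph{Newton polytope} of a polynomial is the convex hull of the exponents which occur in it with non-zero coefficient.

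In \cite{S1} the graph $\Gamma$ is embedded first in a torus and then, after untwisting, in the surface of a dessin d'enfants. The matrix is by definition the same for both.

\para{Theorem.}\label{thm:main}(\cite{S1} Theorem 9.3; for the last assertion cf.\ \cite{G} Theorem 3.7.)
\textit{Let $\Gamma$ be the graph of any perfect surface for $\LL$, and let $\wt(e)\neq0$ for all edges $e$. Then
$$
\mathsf{Newton}(\det\KK^\wt)\,=\,\Sigma(\LL)\,.
$$
The vertices of this polygon are the points $\widehat{P_C}=\psi_C$, where $C$ runs through the maximal cones of the secondary fan. Moreover $P_C$ is the only perfect matching $P$ with $\widehat P=\psi_C$.}

\proof
Expansion of the determinant gives a sum over the perfect matchings:
$$
\det\KK^\wt\,=\,\sum_P\pm\Big(\prod_{e\in P}\wt(e)\Big)\vu^{\widehat P}\,.
$$
Take $C$ and $\vv$ as in \ref{PC}. If $P\neq P_C$, the edges which lie in just one of $P$ and $P_C$ form a non-empty disjoint union of alternating cycles. Adding up Proposition \ref{prop:cycle} over these cycles we get $\widehat{P_C}-\widehat P\in\LL$ and the inequality (\ref{eq:strict}).

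So all exponents lie in one plane parallel to $\LL_\RR$, and $P_C$ is the only matching whose exponent is maximal in the direction $\vv$. The coefficient of $\vu^{\psi_C}$ is therefore $\pm\prod_{e\in P_C}\wt(e)\neq0$, and $\psi_C$ is a vertex of the Newton polytope. Conversely, every vertex is maximal for a non-empty open set of directions in $\Ld$, and this set meets the interior of some $C$.
\qed

\para{Remark.}
The condition on the weights, which is stated in the introduction of \cite{S1}, is necessary. Every edge $e$ belongs to $P_C$ for $C\subset\sigma(e)$, so $\wt(e)=0$ removes the vertex $\psi_C$.

\para{Example.}
Let $\LL=\ZZ(0,1,1,-2)\oplus\ZZ(-1,0,2,-1)$. The graph of \cite{S1} 10.7 has, with all weights equal to $1$, the matrix
$$
\left[\begin{array}{ccc}
u_1u_4&u_3u_4&\underline{u_1u_3}\\
u_2u_3&\underline{u_2u_4}&u_3u_4\\
\underline{u_1u_2}+u_3u_4&u_2u_3&u_1u_4
\end{array}\right].
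$$
The underlined terms form $P_C$ for the cone $C$ spanned by $\vb_1$ and $\vb_2$, and $\psi_C=(2,2,1,1)$. The four corner entries contain an alternating cycle with labels $\{1,2\},\{1,4\},\{1,3\},\{1,4\}$. Here $p=1$ and $q=2$. Label $1$ is on all four edges and label $2$ on just one, so (\ref{eq:count}) gives $\ell_1=0$ and $\ell_2=1$. Indeed $\ell=(0,1,1,-2)$.

The graph has eight perfect matchings. There is one at each of the vertices $(2,2,1,1)$, $(2,1,0,3)$, $(0,0,3,3)$, $(1,2,3,0)$. The other four lie at the interior point $(1,1,2,2)$, where their terms cancel for suitable weights.

\section{Properly ordered dimers.}\label{sec:proper}

\para{}\label{proper}
This section is not needed for Theorem \ref{thm:main}. It shows that the shortness of the argument does not depend on the special origin of $\Gamma$.

Consider a connected bipartite graph on a torus whose zigzag paths have homology classes $\vb_1,\ldots,\vb_N$ spanning $\RR^2$. These classes add up to zero, so $N\geq3$. Label each edge by the two zigzag paths through it. The graph is \emph{properly ordered} (\cite{G} \S 3.1) if the $\vb_i$ are non-zero and the paths through each node have distinct directions and occur around the node in the cyclic order of these directions. An edge $e$ then determines an angular sector $\sigma(e)$ between the directions of its labels, the same at both ends of $e$ (\cite{G} \S 3.2), and proper ordering says that these sectors satisfy (A).

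Property (B) holds for $\LL=\{(\det(m,\vb_i))_{i=1}^N\,|\,m\in\ZZ^2\}$. Indeed, up to a common sign, the coordinates of the alternating sum are the intersection numbers of the cycle with the zigzag paths. We define $P_C=\{e\,|\,\vv\in\sigma(e)\}$ as before. The one new feature is that a sector may have an angle of $180^\circ$ or more.

\para{Proposition.}
\textit{Proposition \ref{prop:cycle}, and hence the inequality \textup{(\ref{eq:strict})}, holds for the graphs of \ref{proper}.}

\proof
Formula (\ref{eq:count}) and its analogue for $q$ remain valid for every allowed choice of $p$ and $q$. If $\vb_i$ spans a side of $C$, then either $i$ is such a choice, or $i$ does not occur on $\gamma$ and $\ell_i=0$. So $\langle\ell,\cdot\,\rangle\geq0$ on $C$, and it suffices to show $\ell\neq0$.

If $\ell=0$, all edges of $\gamma$ have the labels $p$ and $q$. Then $\sigma(e_x)$ and $\sigma(f_x)$ together fill the plane, so there is no further edge at any node $x$ of $\gamma$. By connectedness $\gamma$ is the whole graph, which contradicts $N\geq3$.
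\qed

\end{document}
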